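\documentclass{amsart}

\usepackage{amsmath, amssymb, amsthm}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cf}{\mathrm{cf}}
\newcommand{\dom}{\mathrm{dom}}
\newcommand{\ran}{\mathrm{ran}}
\newcommand{\otp}{\mathrm{otp}}
\newcommand{\tp}{\mathrm{tp}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\On}{\mathrm{On}}
\newcommand{\mb}{\mathbf}
\newcommand{\HH}{\mathcal{H}}

\title{Indiscernible higher-dimensional Delta-systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
  We prove that, at the $n$-dimensional Erd\H{o}s--Rado bound, every family
  $\langle u_a \mid a \in [\mu]^n \rangle$ of small sets of ordinals has a large
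  subfamily in which the order pattern formed by $u_a$ and $u_b$ depends only on
  the order pattern formed by $a$ and $b$. This strengthens Lambie-Hanson's
  higher-dimensional $\Delta$-system lemma and answers his question about the
  cardinal needed for a related lemma of Shelah. We determine the exact bound for
  all infinite values of the cardinal parameters. We also obtain Shelah's systems
  of elementary submodels from the Erd\H{o}s--Rado bound in every dimension.
\end{abstract}
\maketitle

\section{Introduction}

A family of sets is a \emph{$\Delta$-system} if all pairs of distinct members have
the same intersection. Call a cardinal $\lambda$ \emph{${<}\kappa$-inaccessible} if
$\nu^{<\kappa} < \lambda$ for every cardinal $\nu < \lambda$. The classical existence
theorem reads as follows (see \cite[Ch.\ II, \S 1]{kunen}).

\begin{lemma} \label{classical}
  Let $\kappa$ be infinite and let $\lambda$ be regular and ${<}\kappa$-inaccessible.
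  Among any $\lambda$ sets of size less than $\kappa$, there are $\lambda$ that form
  a $\Delta$-system.
\end{lemma}

Versions of this lemma for families indexed by pairs or $n$-tuples of ordinals
originate with Todor\v{c}evi\'{c} \cite{todorcevic} and Shelah \cite{sh289},
\cite{sh288}. We will be concerned with two of them. For regular $\lambda$, put
\[
  \sigma(\lambda, 1) := \lambda \quad \text{and} \quad
  \sigma(\lambda, n+1) := \bigl(2^{<\sigma(\lambda,n)}\bigr)^+.
\]
These are the cardinals of the Erd\H{o}s--Rado theorem \cite{er}. The first version
is the main result of Lambie-Hanson's paper \cite{lh}.

\begin{theorem}[{\cite[Theorem 3.8]{lh}}] \label{lh_theorem}
  Let $\lambda$ be regular and ${<}\kappa$-inaccessible, let $\nu < \lambda$, and let
  $\mu = \sigma(\lambda,n)$. Given $g : [\mu]^n \to \nu$ and sets
  $u_a \in [\On]^{<\kappa}$ for $a \in [\mu]^n$, there is $H \in [\mu]^\lambda$ such
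  that $g$ is constant on $[H]^n$ and $\langle u_a \mid a \in [H]^n \rangle$ is a
  uniform $n$-dimensional $\Delta$-system.
\end{theorem}

Uniformity (Definition \ref{uniform_def}) describes $u_a \cap u_b$ when $a$ and $b$
are aligned, and a further clause of \cite[Theorem 3.8]{lh} gives information about
the intersections for some other pairs. The second version is due to Shelah
\cite[Lemma 4.1]{sh288}, and we quote it as it is formulated in \cite[Theorem 6.1]{lh}.
It provides what we will call an \emph{envelope} (Definition \ref{envelope_def}):
a coherent family of small sets $u^*_a \supseteq u_a$ such that
$u^*_a \cap u^*_b = u^*_{a \cap b}$ for \emph{all} $a$ and $b$. Its hypothesis is a
partition relation of twice the dimension.

\begin{theorem}[Shelah] \label{shelah_theorem}
  Let $\nu \leq \lambda$ be infinite and let $\mu \rightarrow (\lambda)^{2n}_{2^\nu}$.
  Given sets $u_a \in [\On]^{\leq \nu}$ for $a \in [\mu]^n$, there is
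  $H \in [\mu]^\lambda$ such that $\langle u_a \mid a \in [H]^n \rangle$ has an
  envelope consisting of sets of size at most $\nu$.
\end{theorem}

In \cite[\S 6]{lh}, Lambie-Hanson raised the question of whether this conclusion can be
reached from a smaller cardinal, such as $\sigma(\lambda,n)$.

We study a property that yields both conclusions. A family
$\langle u_a \mid a \in [H]^n \rangle$ is \emph{indiscernible} if, for all $a$ and $b$,
every equality and inequality between an element of $u_a$ and an element of $u_b$ is
determined by the way in which $a$ and $b$ interlace. On its face this is a homogeneity
statement of dimension $2n$. Our main result, Theorem \ref{main}, shows that it only costs
dimension $n$:
\begin{quote}
  \emph{Under the hypotheses of Theorem \ref{lh_theorem}, the family can be made
  indiscernible, and $g$ constant, on a set $H$ of order type $\lambda + (n-1)$.}
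\end{quote}
In particular, Lambie-Hanson's question has a positive answer when $\lambda$ is regular
and ${<}\nu^+$-inaccessible.

We also treat all remaining infinite $\kappa$ and $\lambda$. If $\lambda$ is singular or
is not ${<}\kappa$-inaccessible, then the least $\mu$ that suffices is exactly
$\beth_{n-1}(\lambda^{<\kappa})^+$. Corollary \ref{equivalence} shows that indiscernible
systems, envelopes, and uniform systems always have the same threshold. For example, when
$\nu = \aleph_0$ and $\lambda = \aleph_1$, the hypothesis of Theorem \ref{shelah_theorem}
amounts to $\mu \geq \beth_{2n}^+$, whereas its conclusion holds if and only if
$\mu \geq \beth_n^+$.

For families of singletons, our theorem canonizes the order pattern of a function from
$[\mu]^n$ to the ordinals. Baumgartner \cite{baumgartner} canonized the equality pattern
of such a function at the Erd\H{o}s--Rado bound. Well-foundedness is essential for the
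order pattern, since an injective $\omega_1$-sequence of reals has no uncountable monotone
subsequence. The finite problem for arbitrary linear orders is studied by Reiher,
R\"odl, Sales, Sames, and Schacht \cite{rrsss}. There, canonizing an order takes one more
exponential than canonizing an equivalence relation.

Section \ref{def_section} introduces indiscernible systems and relates them to the earlier
notions. Section \ref{main_section} contains the main theorem and the matching lower
bounds. In Section \ref{model_section}, we apply the method to the systems of elementary
submodels used in \cite{sh289}, \cite{shelah_stanley}, and \cite{sh1258} to force
partition relations below the continuum and below larger powers.

\subsection*{Notation and conventions}

Throughout, $\kappa$ and $\lambda$ are infinite cardinals and $1 \leq n < \omega$. A set
$u$ of ordinals is identified with its increasing enumeration, so that $u(i)$ is its
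$i^{\mathrm{th}}$ element and $u[\mb{i}] = \{u(i) \mid i \in \mb{i}\}$. We write
$\beth_0(\chi) = \chi$ and $\beth_{k+1}(\chi) = 2^{\beth_k(\chi)}$. Thus
$\sigma(\chi^+, n) = \beth_{n-1}(\chi)^+$, and
$\sigma(\lambda,n) = \beth_{n-2}(2^{<\lambda})^+$ for $n \geq 2$.

The collection of sets whose transitive closure has size less than $\kappa$ is denoted by
$\HH_\kappa$. It has size $2^{<\kappa}$. For regular $\theta$, a \emph{$\theta$-model} is an
elementary submodel of $\HH_\chi$, for a sufficiently large regular $\chi$, that has size
$2^{<\theta}$ and is closed under sequences of length less than $\theta$. Since
$(2^{<\theta})^{<\theta} = 2^{<\theta}$, every set belongs to some $\theta$-model. By
$\in$-induction, every $\theta$-model includes $\HH_\theta$. Statements in \cite{lh} are
numbered as in its arXiv version.

\section{Indiscernible $n$-dimensional $\Delta$-systems} \label{def_section}

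Our proofs repeatedly attach extra ordinals to the members of a family. To keep track of
them, we work with indexed collections of ordinals.

\begin{definition}
  A \emph{$\kappa$-array} is an ordinal-valued function whose domain is an element of
  $\HH_\kappa$. The \emph{type} $\tp(x,y)$ of two $\kappa$-arrays is the quadruple
  \[
    \bigl(\dom(x), ~ \dom(y), ~ \{(i,j) \mid x(i) < y(j)\}, ~ \{(i,j) \mid x(i) = y(j)\}\bigr).
  \]
  The \emph{sum} $x^0 \oplus \dots \oplus x^k$ is the $\kappa$-array
  $(l,i) \mapsto x^l(i)$.
\end{definition}

Types belong to $\HH_\kappa$, so there are at most $2^{<\kappa}$ of them. The type of two
sums determines the type of any summand of the first with any summand of the second.
Elements of $[\On]^{<\kappa}$ are $\kappa$-arrays, and for them $\tp(u,v)$ carries the same
information as the type defined in \cite[Definition 3.3]{lh}.

\begin{definition}
  Let $D$ be a collection of finite sets of ordinals. A family
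  $\langle x_a \mid a \in D \rangle$ of $\kappa$-arrays is \emph{indiscernible} if, for all
  $a,b,a',b' \in D$,
  \[
    \tp(a,b) = \tp(a',b') \quad \text{implies} \quad \tp(x_a,x_b) = \tp(x_{a'},x_{b'}).
  \]
\end{definition}

We first check that equalities in an indiscernible family have the form familiar from
canonical Ramsey theory.

\begin{lemma} \label{support}
  Suppose that $H$ is infinite and $\langle u_a \mid a \in [H]^n \rangle$ is an indiscernible
  family of sets of ordinals, with common order type $\rho$. Then there are sets
  $\mb{m}_i \subseteq n$, for $i < \rho$, such that the following hold for all
  $a,b \in [H]^n$ and $i,j < \rho$.
  \begin{enumerate}
    \item If $a[\mb{m}_i] = b[\mb{m}_i]$, then $u_a(i) = u_b(i)$.
    \item If $u_a(i) = u_b(j)$, then $a[\mb{m}_i] = b[\mb{m}_j]$.
  \end{enumerate}
  In particular, if the map $a \mapsto u_a(i)$ takes fewer than $|H|$ values, then it is
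  constant.
\end{lemma}

\begin{proof}
  For a fixed $m < n$, all pairs $(a,b)$ that differ only in place $m$ and have
  $a(m) < b(m)$ are of the same type. So $u_a(i) = u_b(i)$ holds for all such pairs or for
  none. Put $m$ into $\mb{m}_i$ if it holds for none.

  (1) Let $c(m) := \min\{a(m), b(m)\}$ for $m < n$. Replace $a(m)$ by $c(m)$ successively for
  $m = 0, \ldots, n-1$. Each intermediate sequence is strictly increasing, and no place in
  $\mb{m}_i$ is altered. Hence $u_a(i) = u_c(i)$, and in the same way $u_b(i) = u_c(i)$.

  (2) The hypothesis and the conclusion depend only on $\tp(a,b)$, so we may assume that
  $a \cup b \subseteq \{H(2k) \mid k < \omega\}$. Suppose that $m \in \mb{m}_i$ and
  $a(m) \notin b[\mb{m}_j]$. Form $a'$ and $b'$ by replacing the ordinal $a(m)$, wherever it
  occurs in $a$ or $b$, by its successor in $H$. Then $\tp(a',b') = \tp(a,b)$ and
  $b'[\mb{m}_j] = b[\mb{m}_j]$. Therefore
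  \[
    u_{a'}(i) = u_{b'}(j) = u_b(j) = u_a(i),
  \]
  contrary to $m \in \mb{m}_i$. Thus $a[\mb{m}_i] \subseteq b[\mb{m}_j]$, and symmetry gives
  equality.

  For the last assertion, note that if $\mb{m}_i \neq \emptyset$, then by (2) the map takes
  different values on disjoint sets. If $\mb{m}_i = \emptyset$, then it is constant by (1).
\end{proof}

We now recall the two earlier notions.

\begin{definition}[{\cite[\S 2]{lh}}] \label{uniform_def}
  Sets of ordinals $a$ and $b$ of the same order type are \emph{aligned} if $a(i) = b(j)$
  implies $i = j$. In that case, let $\mb{r}(a,b) := \{i \mid a(i) = b(i)\}$. A family
  $\langle u_a \mid a \in [H]^n \rangle$ of sets of ordinals of a common order type $\rho$ is a
  \emph{uniform $n$-dimensional $\Delta$-system} if there is an intersection-preserving map
  $\mb{m} \mapsto \mb{r}_{\mb{m}}$ from $\mathcal{P}(n)$ to $\mathcal{P}(\rho)$ such that,
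  whenever $a$ and $b$ are aligned, so are $u_a$ and $u_b$, and
  $\mb{r}(u_a,u_b) = \mb{r}_{\mb{r}(a,b)}$.
\end{definition}

\begin{definition} \label{envelope_def}
  An \emph{envelope} for $\langle u_a \mid a \in [H]^n \rangle$ is a family
  $\langle u^*_a \mid a \in [H]^{\leq n} \rangle$ of sets of ordinals such that
  \begin{enumerate}
    \item for $a \in [H]^n$, we have $u_a \subseteq u^*_a$, and $\tp(u^*_a,u_a)$ does not depend
    on $a$;
    \item $u^*_a \cap u^*_b = u^*_{a \cap b}$ for all $a,b \in [H]^{\leq n}$;
    \item for $c \subseteq a \in [H]^{\leq n}$, the type $\tp(u^*_a,u^*_c)$ depends only on
    $\tp(a,c)$.
  \end{enumerate}
\end{definition}

\begin{proposition} \label{consequences}
  Suppose that $H$ is infinite and $\langle u_a \mid a \in [H]^n \rangle$ is an indiscernible
  family of elements of $[\On]^{<\kappa}$.
  \begin{enumerate}
    \item The family is a uniform $n$-dimensional $\Delta$-system.
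    \item If $\otp(H) = \lambda$, then there is $H' \in [H]^\lambda$ such that
    $\langle u_a \mid a \in [H']^n \rangle$ has an indiscernible envelope consisting of sets of
    size less than $\kappa$.
  \end{enumerate}
\end{proposition}

\begin{proof}
  Let $\rho$ and $\langle \mb{m}_i \mid i < \rho \rangle$ be as in Lemma \ref{support}.

  (1) Put $\mb{r}_{\mb{m}} := \{i < \rho \mid \mb{m}_i \subseteq \mb{m}\}$. This map preserves
  intersections. Let $a$ and $b$ be aligned, with $\mb{r}(a,b) = \mb{m}$. Then
  $u_a(i) = u_b(i)$ for all $i \in \mb{r}_{\mb{m}}$. Conversely, if $u_a(i) = u_b(j)$, then
  $a[\mb{m}_i] \subseteq a \cap b = a[\mb{m}]$. So $i \in \mb{r}_{\mb{m}}$, whence
  $u_b(i) = u_b(j)$ and $i = j$.

  (2) We use the standard device of passing to a sparse subset. Divide $H$ into consecutive
  blocks $\langle B_\xi \mid \xi < \lambda \rangle$ of size $2n-1$, and let $H'$ consist of the
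  middle points of the blocks other than $B_0$. For finite $s \subseteq H'$, let $\hat{s}$ be the
  union of $B_0$ and the blocks that meet $s$. If $i < \rho$ and $c \in [H']^{|\mb{m}_i|}$, then
  there is $a \in [\hat{c}]^n$ with $a[\mb{m}_i] = c$. Let $f_i(c) := u_a(i)$. By Lemma
  \ref{support}(1), every $a \in [H]^n$ with $a[\mb{m}_i] = c$ gives the same value. For finite
  $s \subseteq H'$, define
  \[
    u^*_s := \{f_i(c) \mid i < \rho, ~ c \in [s]^{|\mb{m}_i|}\}.
  \]
  Then $|u^*_s| < \kappa$, and $u_a = \{f_i(a[\mb{m}_i]) \mid i < \rho\} \subseteq u^*_a$ for
  $a \in [H']^n$. By Lemma \ref{support}(2), $f_i(c) = f_j(d)$ implies $c = d$. Hence
  $u^*_s \cap u^*_t = u^*_{s \cap t}$.

  An increasing bijection $e : s \to s'$ between finite subsets of $H'$ extends to an increasing
  bijection from $\hat{s}$ to $\hat{s}'$. By indiscernibility, $f_i(c) \mapsto f_i(e[c])$ is
  therefore a well-defined order isomorphism from $u^*_s$ to $u^*_{s'}$. It carries $u^*_t$ onto
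  $u^*_{e[t]}$ for $t \subseteq s$, and $u_a$ onto $u_{e[a]}$ for $a \in [s]^n$. Taking $s = a$
  gives clauses (1) and (3) of Definition \ref{envelope_def}. Taking $s = a \cup b$ gives the
  indiscernibility of the envelope.
\end{proof}

\begin{remark}
  The additional clause in \cite[Theorem 3.8]{lh} says that the intersection pattern of $u_a$
  and $u_b$ is preserved by certain moves of a common element of $a$ and $b$. These moves
  preserve $\tp(a,b)$, so that clause also follows from indiscernibility.

  Indiscernibility is strictly stronger. For every injection $f : [H]^n \to \On$, the singletons
  $\{f(a)\}$ form a uniform system satisfying the additional clause, whatever well-ordering $f$
  induces on $[H]^n$.
\end{remark}

\section{An indiscernible $\Delta$-system lemma} \label{main_section}

We begin with notation for the property to be proved and for the cardinal that it requires.

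\begin{definition}
  For a cardinal $\mu$ and an ordinal $\gamma$, we write $\mu \Rightarrow (\gamma)^n_{<\kappa}$
  if, for every family $\langle x_a \mid a \in [\mu]^{\leq n} \rangle$ of $\kappa$-arrays, there is
  $H \subseteq \mu$ of order type $\gamma$ such that
  $\langle x_a \mid a \in [H]^{\leq n} \rangle$ is indiscernible. We also put
  \[
    \lambda^{[\kappa]} := \begin{cases}
      \lambda & \text{if $\lambda$ is regular and ${<}\kappa$-inaccessible,} \\
      (\lambda^{<\kappa})^+ & \text{otherwise.}
    \end{cases}
  \]
\end{definition}

In both cases, $\lambda^{[\kappa]}$ is regular and
$\kappa \leq 2^{<\kappa} < \lambda^{[\kappa]}$.

\begin{theorem} \label{main}
  Suppose that $\kappa$ and $\lambda$ are infinite cardinals, $1 \leq n < \omega$, and
  $\mu = \sigma(\lambda^{[\kappa]}, n)$. Then
  \[
    \mu \Rightarrow (\lambda + (n-1))^n_{<\kappa}.
  \]
  Consequently, given $\nu < \lambda$, $g : [\mu]^n \to \nu$, and sets $u_a \in [\On]^{<\kappa}$
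  for $a \in [\mu]^n$, there is $H \subseteq \mu$ of order type $\lambda + (n-1)$ such that
  \begin{enumerate}
    \item $g$ is constant on $[H]^n$;
    \item $\langle u_a \mid a \in [H]^n \rangle$ is indiscernible.
  \end{enumerate}
\end{theorem}

The proof is by induction on $n$. The one-dimensional case is a known strengthening of Lemma
\ref{classical}, proved by a pressing-down argument that occurs often in Shelah's work. We
include it for completeness.

\begin{lemma} \label{base}
  $\lambda^{[\kappa]} \Rightarrow (\lambda)^1_{<\kappa}$.
\end{lemma}

\begin{proof}
  Let arrays $x_\emptyset$ and $x_\alpha$, for $\alpha < \lambda^{[\kappa]}$, be given. After
  thinning out and reindexing, we may assume that $\tp(x_\alpha,x_\alpha)$ and
  $\tp(x_\emptyset,x_\alpha)$ do not depend on $\alpha$. In particular, the $x_\alpha$ have a common
  domain $I$.

  Suppose first that $\lambda^{[\kappa]} = \lambda$. Fix an ordinal $\Omega$ above all values of
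  the arrays. For $\beta < \lambda$ and $i \in I$, let
  \[
    E_\beta := \{\Omega\} \cup \bigcup_{\alpha < \beta} \ran(x_\alpha)
    \quad \text{and} \quad z_\beta(i) := \min(E_\beta \setminus x_\beta(i)).
  \]
  Let $\tau := \max\{|I|^+, \aleph_0\}$, so that $\tau \leq \kappa < \lambda$. If
  $\cf(\beta) = \tau$, then $\ran(z_\beta) \subseteq E_\xi$ for some $\xi < \beta$. Also,
  $|E_\xi|^{|I|} < \lambda$ for all $\xi < \lambda$. Fodor's lemma thus gives a stationary
  $H \subseteq \lambda$ and an array $z$ such that $z_\beta = z$ for $\beta \in H$ and
  $\tp(x_\beta,z)$ is constant on $H$. For $\alpha < \beta$ in $H$, we have
  $x_\alpha(i) \in E_\beta$, and so
  \begin{align*}
    x_\alpha(i) < x_\beta(j) &\iff x_\alpha(i) < z(j), \\
    x_\alpha(i) = x_\beta(j) &\iff x_\alpha(i) = z(j) \text{ and } x_\beta(j) = z(j).
  \end{align*}
  The right-hand sides do not depend on $\alpha$ and $\beta$, as required.

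  Now suppose that $\lambda^{[\kappa]} = (\lambda^{<\kappa})^+$. If $\kappa = \aleph_0$, this
  cardinal is $\lambda^+$, to which the first case applies. Otherwise, choose an infinite
  $\tau < \kappa$ with $I, \dom(x_\emptyset) \in \HH_{\tau^+}$. The cardinal
  $(\lambda^\tau)^+ \leq \lambda^{[\kappa]}$ is regular and ${<}\tau^+$-inaccessible, so the first
  case applies to it, with $\tau^+$ in place of $\kappa$.
\end{proof}

As in the Erd\H{o}s--Rado theorem and in \cite{lh}, the inductive step starts from an
end-homogeneous set. On such a set, the largest index in a comparison can be replaced by a
fixed top point. This lowers the dimension of one of the two arrays being compared, but in
general not of the other. Lemma \ref{transfer} below, which is the main new step, lowers the
dimension of the other.

\begin{definition} \label{end_def}
  Let $A$ be a nonempty set of ordinals and let $\langle P_\beta \mid \beta \in A \rangle$ be a
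  sequence of sets. Suppose that we are given $\kappa$-arrays $x_{p,\beta}$, for $\beta \in A$ and
  $p \in P_\beta$, and $x_{p,*}$, for $p \in \bigcup_{\beta \in A} P_\beta$. These arrays are
  \emph{end-homogeneous} if
  \begin{enumerate}[label=(E\arabic*)]
    \item $\tp(x_{p,\beta},x_{q,\beta}) = \tp(x_{p,*},x_{q,*})$ for all $\beta \in A$ and
    $p,q \in P_\beta$;
    \item $\tp(x_{p,\alpha},x_{q,\beta}) = \tp(x_{p,\alpha},x_{q,*})$ for all $\alpha < \beta$ in
    $A$, $p \in P_\alpha$, and $q \in P_\beta$.
  \end{enumerate}
\end{definition}

\begin{lemma} \label{transfer}
  Given end-homogeneous arrays as above, there are a map $z \mapsto z^\dagger$ from
  $\kappa$-arrays to $\kappa$-arrays and a function $\Phi$ such that, for every $\kappa$-array
  $z$, every $\beta \in A$, and every $p \in P_\beta$,
  \[
    \tp(x_{p,\beta}, z) = \Phi\bigl(\tp(x_{p,*}, z^\dagger), ~ \tp(\{\beta\}, z^\dagger)\bigr).
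  \]
\end{lemma}

\begin{proof}
  We first consider comparisons with a single ordinal.

  \begin{claim} \label{cut_claim}
    For every ordinal $\zeta$, there is a function $\eta_\zeta : A \to \On$ such that $A$ splits
    into finitely many intervals on each of which $\eta_\zeta$ is constant, and
    \[
      x_{p,\beta}(i) \geq \zeta \iff x_{p,*}(i) \geq \eta_\zeta(\beta)
    \]
    for all $\beta \in A$, $p \in P_\beta$, and $i \in \dom(x_{p,\beta}) = \dom(x_{p,*})$.
  \end{claim}

  \begin{proof}
    Fix $\Omega$ above all values of the arrays $x_{p,\beta}$ and $x_{p,*}$. For $\beta \in A$,
    let
    \[
      L_\beta := \bigcup_{p \in P_\beta} \ran(x_{p,\beta}) \quad \text{and} \quad
      m(\beta) := \min\Bigl(\{\Omega\} \cup \bigcup_{\alpha \in A \cap \beta}
      (L_\alpha \setminus \zeta)\Bigr).
    \]
    The function $m$ is non-increasing, so it has finite range. Call $\beta$ \emph{exceptional}
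    if $L_\beta$ meets the interval $[\zeta, m(\beta))$. In that case, $m(\beta') < m(\beta)$ for
    all $\beta' > \beta$ in $A$. So there are only finitely many exceptional points.

    If $\beta$ is not exceptional, let $\eta_\zeta(\beta) := m(\beta)$. Then
    \[
      x_{p,\beta}(i) \geq \zeta \iff x_{p,\beta}(i) \geq m(\beta) \iff x_{p,*}(i) \geq m(\beta).
    \]
    Indeed, if $m(\beta) = \Omega$, then all three statements are false. Otherwise, the first
    equivalence holds because $\beta$ is not exceptional. The second holds by (E2), because
    $m(\beta) \in L_\alpha$ for some $\alpha \in A \cap \beta$.

    If $\beta$ is exceptional, let
    \[
      \eta_\zeta(\beta) := \min\bigl(\{\Omega\} \cup \{x_{q,*}(j) \mid q \in P_\beta, ~
      x_{q,\beta}(j) \geq \zeta\}\bigr).
    \]
    The forward implication in the claim is then clear. Conversely, if
    $x_{p,*}(i) \geq \eta_\zeta(\beta)$, then $x_{p,*}(i) \geq x_{q,*}(j)$ for some
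    $q \in P_\beta$ and $j$ with $x_{q,\beta}(j) \geq \zeta$. By (E1),
    $x_{p,\beta}(i) \geq x_{q,\beta}(j) \geq \zeta$.

    Finally, $\eta_\zeta$ differs from $m$ at only finitely many points, so it is constant on each
    of finitely many intervals partitioning $A$.
  \end{proof}

  Let $z$ be a $\kappa$-array. For $j \in \dom(z)$ and $e < 2$, apply the claim to
  $\zeta := z(j) + e$, and let $\beta_0 < \dots < \beta_k$ be the least points of the resulting
  intervals. For $l \leq k$, put
  \[
    z^\dagger(j,e,l,0) := \beta_l \quad \text{and} \quad z^\dagger(j,e,l,1) := \eta_\zeta(\beta_l).
  \]
  Each $j$ contributes finitely many entries, so $z^\dagger$ is a $\kappa$-array, even when
  $\kappa = \aleph_0$.

  From $\tp(\{\beta\}, z^\dagger)$ we can read off $\dom(z)$ and, for each $(j,e)$, the largest $l$
  such that $z^\dagger(j,e,l,0) \leq \beta$. For this $l$, the claim gives
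  \[
    x_{p,\beta}(i) \geq z(j) + e \iff x_{p,*}(i) \geq z^\dagger(j,e,l,1).
  \]
  The right-hand side and $\dom(x_{p,\beta})$ can be read off from $\tp(x_{p,*}, z^\dagger)$. The
  answers for $e = 0$ and $e = 1$ decide whether $x_{p,\beta}(i)$ is less than, equal to, or greater
  than $z(j)$. This procedure defines $\Phi$.
\end{proof}

\begin{lemma} \label{stepping_up}
  Suppose that $\theta \geq \kappa$ is regular and $\theta \Rightarrow (\gamma)^n_{<\kappa}$. Then
  \[
    (2^{<\theta})^+ \Rightarrow (\gamma+1)^{n+1}_{<\kappa}.
  \]
\end{lemma}

\begin{proof}
  Let $\mu := (2^{<\theta})^+$, and let $\langle x_a \mid a \in [\mu]^{\leq n+1} \rangle$ be a
  family of $\kappa$-arrays. For $c \in [\beta]^{\leq n}$, write $x_{c,\beta}$ for
  $x_{c \cup \{\beta\}}$. Fix a $\theta$-model $M$ containing $\mu$ and the family, and fix
  $\delta < \mu$ above $M \cap \mu$. We construct $A \subseteq M \cap \mu$ of order type $\theta$ such
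  that, for all $\beta \in A$, $c,d \in [A \cap \beta]^{\leq n}$, and
  $a \in [A \cap \beta]^{\leq n+1}$,
  \begin{align}
    \tp(x_{c,\beta}, x_{d,\beta}) &= \tp(x_{c,\delta}, x_{d,\delta}), \label{same_top} \\
    \tp(x_a, x_{d,\beta}) &= \tp(x_a, x_{d,\delta}). \label{different_top}
  \end{align}
  Suppose that an initial segment $A_0$ of size less than $\theta$ has been chosen. The types on
  the right, as $a$, $c$, and $d$ range over the relevant subsets of $A_0$, form a table of fewer
  than $\theta$ elements of $\HH_\kappa \subseteq M$. So $A_0$ and this table belong to $M$. Some
  ordinal in $\mu$ above $A_0$ realizes the table, namely $\delta$. By elementarity, there is such
  an ordinal in $M$, and we take it as the next element of $A$.

  Note that \eqref{same_top} and \eqref{different_top} hold trivially for $\beta = \delta$ as well.
  With $P_\beta := [A \cap \beta]^{\leq n}$ and $x_{c,*} := x_{c,\delta}$, our arrays are
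  end-homogeneous. Let $\dagger$ and $\Phi$ be given by Lemma \ref{transfer}. For
  $d \in [A]^{\leq n}$, let
  \[
    y_d := x_\emptyset \oplus d \oplus x_{d,\delta} \oplus (x_{d,\delta})^\dagger.
  \]
  Since $\otp(A) = \theta$, there is $B \subseteq A$ of order type $\gamma$ such that
  $\langle y_d \mid d \in [B]^{\leq n} \rangle$ is indiscernible. We show that
  $H := B \cup \{\delta\}$ is as required.

  Let $a,b \in [H]^{\leq n+1}$, not both empty. When $a$ is nonempty, let $\alpha := \max(a)$ and
  $c := a \setminus \{\alpha\}$. Define $\beta$ and $d$ from $b$ in the same way. Then
  $c,d \subseteq B$. Up to interchanging $a$ and $b$, there are three cases, and $\tp(a,b)$ determines
  which one occurs.
  \begin{itemize}
    \item If $a = \emptyset$, then $\tp(x_a,x_b) = \tp(x_\emptyset, x_{d,\delta})$ by
    \eqref{different_top}. This is determined by $\tp(y_\emptyset, y_d)$.
    \item If $\alpha = \beta$, then $\tp(x_a,x_b) = \tp(x_{c,\delta}, x_{d,\delta})$ by
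    \eqref{same_top}. This is determined by $\tp(y_c,y_d)$.
    \item If $\alpha < \beta$, then $\alpha \in B$. By \eqref{different_top} and Lemma
    \ref{transfer},
    \begin{align*}
      \tp(x_a,x_b) &= \tp(x_{c,\alpha}, x_{d,\delta}) \\
      &= \Phi\bigl(\tp(x_{c,\delta}, (x_{d,\delta})^\dagger), ~
      \tp(\{\alpha\}, (x_{d,\delta})^\dagger)\bigr).
    \end{align*}
    This is determined by $\tp(y_c,y_d)$ and $\tp(y_{\{\alpha\}}, y_d)$.
  \end{itemize}
  In each case, the choice of $B$ ensures that the types of $y$-arrays just named depend only on
  $\tp(a,b)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
  The arrow relation follows from Lemma \ref{base} and $n-1$ applications of Lemma
  \ref{stepping_up}. Apply it with $x_a := u_a \oplus \{g(a)\}$ when $|a| = n$, and $x_a$ empty
  otherwise. This gives (2). The family $\langle \{g(a)\} \mid a \in [H]^n \rangle$ is also
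  indiscernible, so (1) follows from the last assertion of Lemma \ref{support}.
\end{proof}

The rest of this section concerns optimality. We use two classical negative partition relations
from \cite{ehr} and \cite{ehmr}. Their derivations are recalled in the proofs of
\cite[Propositions 3.18 and 3.20]{lh}.
\begin{enumerate}[label=(N\arabic*)]
  \item If $\lambda$ is regular, uncountable, and not weakly compact, and $n \geq 2$, then
  $\beth_{n-2}(2^{<\lambda}) \not\rightarrow (\lambda)^n_2$.
  \item If $\chi$ is infinite and $n \geq 1$, then
  $\beth_{n-1}(\chi) \not\rightarrow (\aleph_0)^n_\chi$.
\end{enumerate}
For regular $\lambda > \kappa$, the lower bounds we need are essentially those two propositions
of \cite{lh}. We follow their strategy of coding colors by sets, using a code that works for
all $\kappa$ and $\lambda$.

\begin{lemma} \label{code}
  Suppose that $\lambda^{[\kappa]} \neq \lambda$. Then there are a set $T$ of size
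  $\lambda^{<\kappa}$ and sets $\langle w_s \mid s \in T \rangle$ of size less than $\kappa$ with the
  following property. If $\langle s_\xi \mid \xi < \lambda \rangle$ is a sequence from $T$ and
  $w_{s_\xi} \cap w_{s_\eta}$ is the same for all $\xi < \eta < \lambda$, then the sequence is
  constant.
\end{lemma}

\begin{proof}
  We first find $T \subseteq {}^{<\kappa}\lambda$ of size $\lambda^{<\kappa}$, closed under initial
  segments, in which every node has fewer than $\lambda$ immediate successors.

  If $\lambda$ is singular, let $\langle \nu_i \mid i < \cf(\lambda) \rangle$ be cofinal in
  $\lambda$. Let $T$ consist of those $s$ such that $s(2\epsilon) < \cf(\lambda)$ and
  $s(2\epsilon+1) < \nu_{s(2\epsilon)}$ whenever these values are defined. Every element of
  ${}^{<\kappa}\lambda$ is the sequence of odd-indexed entries of a member of $T$, so $T$ has the
  right size.

  If $\lambda$ is regular, we take $T := {}^{<\kappa}\nu$, where $\nu < \lambda$ and
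  $\nu^{<\kappa} = \lambda^{<\kappa}$. To see that there is such a $\nu$, suppose first that
  $\nu^\tau \geq \lambda$ for some $\nu < \lambda$ and $\tau < \kappa$. Then
  $\lambda^{\tau'} \leq \nu^{\tau \cdot \tau'}$ for all $\tau' < \kappa$, so this $\nu$ works.
  Otherwise, the regularity of $\lambda$ gives $\lambda^{<\kappa} = \lambda$, and any witness to the
  failure of ${<}\kappa$-inaccessibility works.

  For $s \in T$, let
  $w_s := \{(0, s \restriction \epsilon) \mid \epsilon \leq \dom(s)\} \cup \{(1,s)\}$. Let
  $\langle s_\xi \mid \xi < \lambda \rangle$ be as in the statement, with common intersection $r$.
  Any two terms have the same longest common initial segment $t$, since it is determined by $r$.
  The terms that properly extend $t$ thus extend different immediate successors of $t$, so there
  are fewer than $\lambda$ of them. Hence two terms equal $t$. Then $(1,t) \in r$, and so all terms
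  equal $t$.
\end{proof}

\begin{corollary} \label{equivalence}
  Suppose that $\kappa$, $\lambda$, and $\mu$ are infinite cardinals and $1 \leq n < \omega$. Let
  $\mu^* := \lambda$ if $\lambda$ is weakly compact and $\kappa < \lambda$, and let
  $\mu^* := \sigma(\lambda^{[\kappa]}, n)$ otherwise. The following are equivalent, where
  \textup{(3)--(5)} refer to families $\langle u_a \mid a \in [\mu]^n \rangle$ of elements of
  $[\On]^{<\kappa}$.
  \begin{enumerate}
    \item $\mu \geq \mu^*$.
    \item $\mu \Rightarrow (\lambda)^n_{<\kappa}$.
    \item For every family, there is $H \in [\mu]^\lambda$ such that
    $\langle u_a \mid a \in [H]^n \rangle$ has an envelope consisting of sets of size less than
    $\kappa$.
    \item For every family, there is $H \in [\mu]^\lambda$ such that
    $\langle u_a \mid a \in [H]^n \rangle$ is a uniform $n$-dimensional $\Delta$-system.
    \item For every family, there are $H \in [\mu]^\lambda$ and $r$ such that $u_a \cap u_b = r$ for
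    all disjoint $a,b \in [H]^n$.
  \end{enumerate}
\end{corollary}

\begin{proof}
  Outside of the weakly compact case, (1) implies (2) by Theorem \ref{main}. In that case, color
  each $s \in [\lambda]^k$, for $k \leq 2n$, by the table of the types
  $\tp(x_{s[\mb{m}]}, x_{s[\mb{m}']})$, where $\mb{m}, \mb{m}' \in [k]^{\leq n}$. Then apply
  $\lambda \rightarrow (\lambda)^k_{2^{<\kappa}}$ for each $k$ in turn.

  By Proposition \ref{consequences}, (2) implies (3) and (4). Given an envelope, $u_a$ and
  $u^*_\emptyset$ occupy fixed positions in $u^*_a$, so $r := u_a \cap u^*_\emptyset$ does not depend on
  $a$. For disjoint $a$ and $b$, we have $u_a \cap u_b \subseteq u^*_\emptyset$, and so
  $u_a \cap u_b = r$. Thus (3) implies (5). In a uniform system,
  $u_a \cap u_b = u_a[\mb{r}_\emptyset] = u_b[\mb{r}_\emptyset]$ for disjoint $a$ and $b$. Since any
  two elements of $[H]^n$ are disjoint from a third, (4) implies (5).

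  Finally, assume (5). Clearly $\mu \geq \lambda$. Suppose that $\lambda^{[\kappa]} = \lambda$, so
  that $\lambda$ is regular and uncountable. Given $c : [\mu]^n \to 2$, apply (5) to
  $u_a := \{c(a)\}$. Some two disjoint elements of $[H]^n$ have the same color, so
  $r \neq \emptyset$ and $c$ is constant on $[H]^n$. Thus $\mu \rightarrow (\lambda)^n_2$. Now (1) is
  immediate if $n = 1$ or $\lambda$ is weakly compact, and follows from (N1) otherwise.

  Suppose instead that $\lambda^{[\kappa]} \neq \lambda$. Take $\langle w_s \mid s \in T \rangle$ from
  Lemma \ref{code}, with the elements of the sets $w_s$ renamed as ordinals. Given
  $c : [\mu]^n \to T$, apply (5) to $u_a := w_{c(a)}$. Then $c$ is constant on every collection of
  $\lambda$ pairwise disjoint elements of $[H]^n$. For $a,b \in [H]^n$, choose such a collection
  inside $H \setminus (a \cup b)$. Adding $a$ to it, and separately $b$, shows that $c(a) = c(b)$.
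  Thus $\mu \rightarrow (\lambda)^n_{\lambda^{<\kappa}}$, and (N2) gives
  $\mu \geq \beth_{n-1}(\lambda^{<\kappa})^+ = \mu^*$.
\end{proof}

Under $\mathrm{GCH}$, we have $\sigma(\lambda,n) = \lambda^{+(n-1)}$ for regular $\lambda$. The
next proposition therefore shows that the order type in the arrow relation of Theorem \ref{main}
cannot in general be increased.

\begin{proposition}
  $\lambda^{+(n-1)} \not\Rightarrow (\lambda + n)^n_{<\kappa}$.
\end{proposition}

\begin{proof}
  This is trivial for $n = 1$. Let $\theta := \lambda^{+(n-1)}$, and suppose that
  $\langle x_c \mid c \in [\theta]^{\leq n} \rangle$ is a counterexample for $n$. Fix injections
  $j_\beta : \beta \to \theta$ for $\beta < \theta^+$. Let $y_\emptyset$ be empty and, for
  $c \in [\beta]^{\leq n}$, let
  \[
    y_{c \cup \{\beta\}} := \langle j_\beta(c(i)) \mid i < |c| \rangle \oplus x_{j_\beta[c]}.
  \]
  Suppose that this family is indiscernible on a set $H$ of order type $\lambda + n + 1$, and let
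  $\beta := \max(H)$. The first summands show that $j_\beta$ is monotone on the infinite set
  $H \cap \beta$, and hence increasing there. The second summands then show that the arrays $x_c$
  are indiscernible on $j_\beta[H \cap \beta]$. This set has order type $\lambda + n$, a
  contradiction.
\end{proof}

\section{A variation: systems of elementary submodels} \label{model_section}

In forcing arguments, one often wants the sets in an envelope to be isomorphic elementary
submodels $N_a$ of a given structure. Such systems come from Shelah's paper \cite{sh289}. Here one
asks only that $N_a \cap N_b \subseteq N_{a \cap b}$. As Shelah and Stanley note in
\cite[(2.1)]{shelah_stanley}, equality would require large cardinals. They obtain $n$-dimensional
systems from a partition relation of a sufficiently large dimension $m(n)$. We show that
$\sigma(\lambda,n)$ suffices. This takes a further argument, because the envelope of Proposition
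\ref{consequences} need not be closed under Skolem functions.

For this section, fix a regular cardinal $\tau$ and an infinite cardinal $\nu = \nu^{<\tau}$. An
\emph{algebra} is a set of ordinals with at most $\nu$ operations, each of arity less than
$\tau$. Constants are allowed. An algebra has at most $\nu$ terms, each in fewer than $\tau$
variables. The subalgebra $\cl(X)$ generated by a set $X$ consists of the values of terms at
tuples from $X$, and has size at most $(|X| + \nu)^{<\tau}$.

\begin{theorem} \label{algebra_theorem}
  Suppose that
  \begin{itemize}
    \item $\lambda$ is regular and ${<}\nu^+$-inaccessible;
    \item $\mathfrak{A}$ is an algebra with universe $K$, and $S \subseteq K$ has order type
    $\sigma(\lambda,n)$;
    \item $x(X)$ is a $\nu^+$-array for each $X \in [K]^{\leq \nu}$.
  \end{itemize}
  Then there are $H \subseteq S$ of order type $\lambda$ and subalgebras
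  $\langle N_a \mid a \in [H]^{\leq n} \rangle$ of size at most $\nu$ such that
  \begin{enumerate}
    \item $a \subseteq N_a$, and $N_a \cap S \subseteq \beta$ whenever $a \subseteq \beta \in H$;
    \item $N_c \subseteq N_a$ whenever $c$ is an initial segment of $a$;
    \item $N_a \cap N_b \subseteq N_{a \cap b}$ for all $a$ and $b$;
    \item $\langle a \oplus x(N_a) \mid a \in [H]^{\leq n} \rangle$ is indiscernible.
  \end{enumerate}
\end{theorem}

\begin{proof}
  We may assume that $X$ is a summand of $x(X)$, and we argue by induction on $n$. For $n = 1$, let
  $N_{\{\alpha\}} := \cl(\{\alpha\})$ for $\alpha \in S$. By Lemma \ref{classical}, $\lambda$ of these
  form a $\Delta$-system. Its root is a subalgebra, which we take as $N_\emptyset$. Since $\lambda$ is
  regular, we can thin out to obtain (1). Lemma \ref{base} then gives (4).

  Assume the theorem for $n$. Let $\theta := \sigma(\lambda,n)$ and suppose that
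  $\otp(S) = (2^{<\theta})^+$. The cardinal $\theta$ is ${<}\nu^+$-inaccessible, since it is either
  $\lambda$ or of the form $(2^{<\theta'})^+$ for a regular $\theta' > \nu$. Fix a $\theta$-model $M$
  containing $\mathfrak{A}$, $S$, and $x$, and fix $\delta \in S$ above $M \cap S$. Write
  \[
    x_{X,\beta} := x(\cl(X \cup \{\beta\})) \quad \text{and} \quad x_{X,*} := x_{X,\delta}.
  \]
  Terms and $\cl$ will always refer to $\mathfrak{A}$. We construct $A \subseteq M \cap S$ of order
  type $\theta$ such that, with $K_\beta := \cl(A \cap \beta)$ for $\beta \in A$,
  \begin{enumerate}[label=(\roman*)]
    \item $K_\beta \cap S \subseteq \beta$;
    \item for all terms $s,t$ and tuples $\bar{p}, \bar{q}$ from $K_\beta$, we have
    $s(\bar{p},\beta) = t(\bar{q},\beta)$ if and only if $s(\bar{p},\delta) = t(\bar{q},\delta)$;
    \item the arrays $x_{X,\beta}$ and $x_{X,*}$ are end-homogeneous, with
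    $P_\beta := [K_\beta]^{\leq \nu}$.
  \end{enumerate}
  Given an initial segment $A_0$ of size less than $\theta$, the sets $\cl(A_0)$ and
  $[\cl(A_0)]^{\leq \nu}$ have size less than $\theta$, and are both elements and subsets of $M$. The
  requirements on the next point thus form a table of size less than $\theta$, which belongs to $M$.
  As $\delta$ satisfies them, so does some element of $M \cap S$.

  Let $K' := \cl(A) = \bigcup_{\beta \in A} K_\beta$. For each $w \in \cl(K' \cup \{\delta\})$, fix a
  term $t_w$ and a tuple $\bar{q}_w$ from $K'$ such that $w = t_w(\bar{q}_w, \delta)$. Let
  $\mathfrak{A}'$ be the algebra on $K'$ with the operations of $\mathfrak{A}$ and the following ones:
  \begin{enumerate}[label=(\alph*)]
    \item $p \mapsto \min\{\beta \in A \mid p \in K_\beta\}$;
    \item for each term $t$, the map $\bar{p} \mapsto t(\bar{p},\delta)$;
    \item for each term $t$ and each $\epsilon < \tau$, the map
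    $\bar{p} \mapsto \bar{q}_{t(\bar{p},\delta)}(\epsilon)$.
  \end{enumerate}
  A value that is undefined or lies outside $K'$ is replaced by $\min(A)$. Let $\dagger$ be given by
  (iii) and Lemma \ref{transfer}. For $X \in [K']^{\leq \nu}$, let
  \[
    x'(X) := x(X) \oplus x(X)^\dagger \oplus x_{X,*} \oplus (x_{X,*})^\dagger.
  \]
  The inductive hypothesis, applied to $\mathfrak{A}'$, $A$, and $x'$, yields $H_0 \subseteq A$ and
  $\langle N_c \mid c \in [H_0]^{\leq n} \rangle$. For $a \in [H_0]^{n+1}$ with maximum $\beta$, define
  \[
    N_a := \cl(N_{a \setminus \{\beta\}} \cup \{\beta\}).
  \]
  Clause (2) is immediate. For all $a \in [H_0]^{\leq n+1}$, we have
  \begin{equation} \label{bounded}
    N_a \subseteq K_\beta \quad \text{whenever } a \subseteq \beta \in H_0.
  \end{equation}
  For $|a| \leq n$, this holds because $N_a$ is closed under (a) and $N_a \cap A \subseteq \beta$. For
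  $|a| = n+1$, it then follows from the definition. Together with (i), this gives (1).

  We next verify (4). By the inductive hypothesis, the position of $\beta$ in $N_{\{\beta\}}$ is the
  same for all $\beta \in H_0$. So comparisons with $\beta$ can be read off from comparisons with
  $x(N_{\{\beta\}})$, and it is enough to show that $\tp(x(N_a), x(N_b))$ depends only on $\tp(a,b)$.
  This is known if $|a|,|b| \leq n$. Suppose then that $a = c \cup \{\beta\}$, where $|c| = n$ and
  $c \subseteq \beta$. Then $x(N_a) = x_{N_c,\beta}$, and $N_c \in P_\beta$ by \eqref{bounded}.
  \begin{itemize}
    \item If $|b| \leq n$, apply Lemma \ref{transfer} with $z = x(N_b)$. The type is determined by
    $\tp(x'(N_c), x'(N_b))$ and $\tp(\{\beta\}, x'(N_b))$.
    \item If $|b| = n+1$, write $b = d \cup \{\beta'\}$ with $d \subseteq \beta'$. By symmetry, assume
    that $\beta \leq \beta'$. If $\beta = \beta'$, apply (E1). If $\beta < \beta'$, apply (E2) and then
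    Lemma \ref{transfer} with $z = x_{N_d,*}$. In each case, the type is determined by
    $\tp(x'(N_c), x'(N_d))$ and $\tp(\{\beta\}, x'(N_d))$.
  \end{itemize}
  By the inductive hypothesis, these types depend only on $\tp(a,b)$. So (4) holds on $H_0$.

  Let $H := \{H_0(2\epsilon) \mid \epsilon < \lambda\}$. It remains to verify (3) on $H$.

  \begin{claim}
    If $a \in [H]^{n+1}$, $b \in [H]^{\leq n+1}$, and $\xi \in a \setminus b$, then
    $N_a \cap N_b \subseteq N_{a \setminus \{\xi\}}$.
  \end{claim}

  \begin{proof}
    Let $r \in N_a \cap N_b$. Let $\xi'$ be the successor of $\xi$ in $H_0$, and obtain $a'$ from $a$
    by replacing $\xi$ with $\xi'$. Then $\tp(a',b) = \tp(a,b)$, so (4) gives $r \in N_{a'}$. Let
    $\beta := \max(a)$ and $c := a \setminus \{\beta\}$.

    Suppose that $\xi = \beta$. Then $r = t(\bar{p}, \xi')$ for some term $t$ and tuple $\bar{p}$ from
    $N_c$. By \eqref{bounded}, both $r$ and the entries of $\bar{p}$ lie in $K_{\xi'}$. So (ii) gives
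    $r = t(\bar{p},\delta)$. Since $N_c$ is closed under (b), we have $r \in N_c$.

    Suppose that $\xi \in c$, and let $c' := a' \setminus \{\beta\}$. Write
    $r = t(\bar{p},\beta) = t'(\bar{p}',\beta)$, with $\bar{p}$ from $N_c$ and $\bar{p}'$ from $N_{c'}$.
    By \eqref{bounded} and (ii), $t(\bar{p},\delta)$ and $t'(\bar{p}',\delta)$ are the same element
    $w$. Both $N_c$ and $N_{c'}$ are closed under (c), so the entries of $\bar{q}_w$ lie in
    $N_c \cap N_{c'}$. By (3) and (2) of the inductive hypothesis,
    \[
      N_c \cap N_{c'} \subseteq N_{c \setminus \{\xi\}} \subseteq N_{a \setminus \{\xi\}}.
    \]
    These entries also lie in $K_\beta$, so (ii) turns $t(\bar{p},\delta) = t_w(\bar{q}_w,\delta)$ into
    $r = t_w(\bar{q}_w,\beta)$. As $\beta \in N_{a \setminus \{\xi\}}$, we conclude that
    $r \in N_{a \setminus \{\xi\}}$.
  \end{proof}

  For distinct $a,b \in [H]^{\leq n+1}$, at most two applications of the claim replace $a$ and $b$ by
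  sets of size at most $n$ with the same intersection. So (3) follows from the inductive hypothesis.
\end{proof}

\begin{corollary} \label{model_cor}
  Suppose that $\lambda$ is regular and ${<}\nu^+$-inaccessible, $\partial < \lambda$, and
  $\mu = \sigma(\lambda,n)$. Let $\chi > \mu$ have cofinality at least $\tau$, and let $\mathfrak{B}$ be
  an expansion of $(\HH_\chi, \in)$ in a language of size at most $\nu$. Then there are
  $H \subseteq \mu$ of order type $\lambda$, models $N_a \prec \mathfrak{B}$ of size $\nu$ for
  $a \in [H]^{\leq n}$, and a commuting system of isomorphisms $\pi_{a,b} : N_a \to N_b$ for
  $|a| = |b|$, such that
  \begin{enumerate}
    \item $\nu + 1 \subseteq N_a$ and $[N_a]^{<\tau} \subseteq N_a$;
    \item $N_a \cap N_b \prec N_{a \cap b}$, and $N_c \prec N_a$ whenever $c$ is an initial segment
    of $a$;
    \item $\pi_{a,b}[a] = b$, and $\pi_{a,a'} \cup \pi_{b,b'}$ is an injective function whenever
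    $\tp(a,b) = \tp(a',b')$;
    \item $N_a \cap H = a$ and $N_a \cap \partial = N_\emptyset \cap \partial$.
  \end{enumerate}
\end{corollary}

\begin{proof}
  Identify $\HH_\chi$ with an ordinal by a bijection that fixes each element of $\mu$. Form an algebra
  from Skolem functions for $\mathfrak{B}$, constants for $\partial$ and for the ordinals up to $\nu$,
  and the operations that send a tuple of length less than $\tau$ to its range. For
  $X \prec \mathfrak{B}$ of size $\nu$, let $k(X) \in \HH_{\nu^+}$ code the structure induced on
  $\otp(X)$ by the increasing enumeration of $X$. For other $X$, let $k(X) := \emptyset$. Let $x(X)$ be
  the sum of $X$ and the array with domain $\{k(X)\}$ and value $0$.

  Apply Theorem \ref{algebra_theorem} with $S = \mu$. Then $k(N_a)$ depends only on $|a|$, so the
  increasing bijections $\pi_{a,b} : N_a \to N_b$ are isomorphisms. Clauses (1)--(3) follow directly
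  from the choice of the algebra and the conclusions of the theorem.

  For (4), an element $\beta$ of $(N_a \cap H) \setminus a$ would lie in
  $N_a \cap N_{\{\beta\}} \subseteq N_\emptyset$, contrary to Theorem \ref{algebra_theorem}(1). Next,
  suppose that $a \neq \emptyset$ and $N_a(i) < \partial$. Since $\partial \in N_\emptyset$,
  indiscernibility gives $N_b(i) < \partial$ for all $b \in [H]^{|a|}$. By Lemma \ref{support},
  $N_b(i)$ does not depend on $b$. Taking $b$ disjoint from $a$, we get $N_a(i) \in N_\emptyset$. The
  reverse inclusion holds by (2).
\end{proof}

\begin{remark}
  Unless $\lambda$ is weakly compact, $\mu$ cannot be lowered in Corollary \ref{model_cor}. Indeed,
  let $\mathfrak{B}$ name a family $\langle u_a \mid a \in [\mu]^n \rangle$ of sets of size at most
  $\nu$. Then $u_a \subseteq N_a$, and $\pi_{a,b}$ carries $u_a$ onto $u_b$ while fixing $N_\emptyset$
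  pointwise. Hence $u_a \cap N_\emptyset$ does not depend on $a$, and it equals $u_a \cap u_b$ for
  disjoint $a$ and $b$. This is clause (5) of Corollary \ref{equivalence}, with $\kappa = \nu^+$.
\end{remark}

\begin{remark}
  Take $n = 2$, a cardinal $\partial \geq \nu$, and $\lambda = (\partial^\nu)^+$, and keep only the first
  $\partial$ elements of $H$. In the notation of Shelah \cite[\S 0]{sh1258}, Corollary \ref{model_cor}
  then gives
  \[
    \bigl(2^{(\partial^\nu)}\bigr)^+ \rightarrow_{\mathrm{sq}} (\partial)^{\tau,2}_\nu.
  \]
  Relations of this form are the combinatorial hypothesis of the forcing construction in that paper.
  Under $\mathrm{GCH}$, we obtain
  $\aleph_4 \rightarrow_{\mathrm{sq}} (\aleph_2)^{\aleph_0,2}_{\aleph_0}$, whereas
  \cite[Theorem 0.1]{sh1258} uses this relation with $\aleph_5$ in place of $\aleph_4$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{baumgartner}
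J.~E. Baumgartner, \emph{Canonical partition relations}, J. Symbolic Logic \textbf{40} (1975),
541--554.

\bibitem{ehmr}
P.~Erd\H{o}s, A.~Hajnal, A.~M\'{a}t\'{e}, and R.~Rado, \emph{Combinatorial set theory: partition
relations for cardinals}, North-Holland, 1984.

\bibitem{ehr}
P.~Erd\H{o}s, A.~Hajnal, and R.~Rado, \emph{Partition relations for cardinal numbers}, Acta Math.
Acad. Sci. Hungar. \textbf{16} (1965), 93--196.

\bibitem{er}
P.~Erd\H{o}s and R.~Rado, \emph{A partition calculus in set theory}, Bull. Amer. Math. Soc.
\textbf{62} (1956), 427--489.

\bibitem{kunen}
K.~Kunen, \emph{Set theory: an introduction to independence proofs}, North-Holland, 1980.

\bibitem{lh}
C.~Lambie-Hanson, \emph{Higher-dimensional Delta-systems}, Order \textbf{40} (2023);
arXiv:2006.01086.

\bibitem{rrsss}
C.~Reiher, V.~R\"{o}dl, M.~Sales, K.~Sames, and M.~Schacht, \emph{On quantitative aspects of a
canonisation theorem for edge-orderings}, arXiv:2012.09256.

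\bibitem{sh289}
S.~Shelah, \emph{Consistency of positive partition theorems for graphs and models}, in Set theory
and its applications (Toronto, 1987), Lecture Notes in Math. 1401, Springer, 1989, 167--193.

\bibitem{sh288}
S.~Shelah, \emph{Strong partition relations below the power set: consistency; was Sierpi\'{n}ski
right? II}, in Sets, graphs and numbers (Budapest, 1991), North-Holland, 1992, 637--668.

\bibitem{sh1258}
S.~Shelah, \emph{Consistency of square bracket partition relation}, arXiv:2601.02923, 2026.

\bibitem{shelah_stanley}
S.~Shelah and L.~J. Stanley, \emph{Forcing many positive polarized partition relations between a
cardinal and its powerset}, J. Symbolic Logic \textbf{66} (2001), 1359--1370; cited from
arXiv:math/9710216.

\bibitem{todorcevic}
S.~Todor\v{c}evi\'{c}, \emph{Reals and positive partition relations}, in Logic, methodology and
philosophy of science VII, North-Holland, 1986, 159--169.

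\end{thebibliography}

\end{document}
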